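\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{slashed}

\newcommand{\dd}{\mathrm{d}}
\def\CO{\mathcal{O}}
\def\CJ{\mathcal{J}}
\def\CQ{\mathcal{Q}}
\def\UV{\mathrm{UV}}
\def\IR{\mathrm{IR}}
\def\GN{G_{\mathrm{N}}}
\def\sub{\mathrm{sub}}
\def\sgn{\operatorname{sgn}}

\title{Exact sum rules and a holographic bound for the boundary entropy under ambient RG flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The change of the boundary entropy under a general ambient renormalization group flow has been known at first order in conformal perturbation theory. We derive a non-perturbative formula for it in any dimension. For a two-dimensional boundary or defect, the formula becomes a flat-space sum rule for the $b$-anomaly, which we verify for massive scalars and fermions. For a slightly relevant flow we obtain the change through second order, in closed form and in any dimension. In the AdS/BCFT model with full backreaction, we derive a sharp bound on the entropy gained along a slow flow of finite length. The bound is independent of the brane potential, and it provides a monotonic function for these flows.}

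\begin{document}
\maketitle

\section{Introduction}

Monotonicity theorems express the irreversibility of the renormalization group (RG). Without a boundary, they are established in two, three and four dimensions \cite{Zam86,CH,KS}.

For a $d$-dimensional boundary conformal field theory (BCFT), the corresponding quantity is the boundary entropy. It compares the partition functions on a hemisphere and on a sphere of radius $R$,
\begin{align} \label{logg}
 \log g=\log Z_{\mathbb{HS}^d}-\frac12\log Z_{\mathbb{S}^d}\,.
\end{align}
Let $p=d-1$ be the dimension of the boundary and let $s$ be the universal part of \eqref{logg}. For odd $p$, $s$ is $(-1)^{(p-1)/2}$ times the constant term. For even $p$, it is $(-1)^{p/2+1}\pi/2$ times the coefficient of $\log R$. Thus $s=\log g$ for $d=2$, and $s=\pi b/6$ for $d=3$, where $b$ is the boundary Euler anomaly. Both decrease under flows localized on a boundary or defect \cite{AL,FK,CKR,JO,CST}.

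Much less is known when the ambient theory flows, for example after adding $\lambda_0\int\dd^dx\sqrt g\,\CO$ to the action. Let $\CO$ be a unit-normalized primary of dimension $\Delta=d-\varepsilon$. Let $B$ be its three-point coefficient and $A/w^\Delta$ its one-point function at distance $w$ from the boundary. Green, Mulligan and Starr \cite{GMS} for $d=2$, and Sato \cite{Sato} for general $d$, found
\begin{align} \label{LO}
 \delta s\equiv s_\IR-s_\UV=K_d\,\frac{A}{B}\,\varepsilon+O(\varepsilon^2)\,,\qquad
 K_d=\frac{\pi^{1/2}\,\Gamma(d/2)}{\Gamma((d+1)/2)}\,,
\end{align}
which can have either sign. Sato also reproduced \eqref{LO} in the AdS/BCFT model \cite{Tak,FTT}, at linear order in the coupling of a bulk scalar to the brane. He asked whether some other function is monotonic, and how $b$ changes for a surface defect. The dependence of $s$ on exactly marginal couplings is understood \cite{HS,Bianchi}, and there are detailed results for minimal models \cite{FGS,DRT}. Perturbative examples in which the defect $b$ increases were found in \cite{SSS24}.

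We improve on \eqref{LO} in three ways.

First, we derive an exact formula \eqref{exact} for $\delta s$ in terms of the trace $\Theta$ of the stress tensor. It holds in any dimension, needs no small parameter, and allows the boundary to flow together with the ambient theory. For a boundary in $d=3$, or a surface defect in any $d$, it reduces to a sum rule in flat space:
\begin{align} \label{bsum}
 b_\UV-b_\IR=6\pi\int_w w^2\,\langle\Theta(w)\rangle_\sub
 +3\pi\int_w\int_{w'}\int\!\dd^2x\;x^2\,\langle\Theta(x,w)\,\Theta(0,w')\rangle_\sub\,.
\end{align}
Here $\int_w$ runs over the transverse space, and ``sub'' means that the correlator without the boundary or defect is subtracted, as in \eqref{subdef}. If the ambient theory is conformal, the first term vanishes and \eqref{bsum} is the sum rule of Jensen and O'Bannon \cite{JO}.

Second, we extend \eqref{LO} by one order. If $\CO$ flows to an operator of dimension $d+\varepsilon_\IR$ with one-point coefficient $A_\IR$, then
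\begin{align} \label{NLO}
 \delta s=K_d\,\frac{A+A_\IR}{2B}\,(2\varepsilon-\varepsilon_\IR)+O(\varepsilon^3)\,.
\end{align}

Third, we determine how much entropy a slow flow can gain in the fully backreacted AdS/BCFT model. The bound \eqref{bound} holds in any dimension and for any brane potential, and it is sharp. For $d=2$ it reads
\begin{align} \label{bound2}
 \left|\log\frac{1+g_\IR^{12/c}}{1+g_\UV^{12/c}}\right|<\sqrt2\,\ell\,,
\end{align}
where $c$ is the central charge and $\ell$ is the length of the flow in the space of bulk scalars.

The first result uses a conformal Ward identity. This method is due to \cite{FK,CKR} and was applied to surface defects in \cite{SSS22}, in each case with a conformal ambient theory. Related identities have recently given gradient formulas for ambient flows without a boundary \cite{BPS,Ree} and for defect flows \cite{Planar}. The last paper also considers whether the joint flow obeys a gradient formula. Two further recent results on $b$ are a gradient formula for defect flows \cite{Jensen} and sum rules at fixed points \cite{DSW}. To our knowledge, \eqref{bsum}--\eqref{bound2} are new. The derivations are at the usual level of rigour of continuum field theory, and each section states its assumptions.

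Section \ref{sec_sphere} contains the exact formula. In section \ref{sec_flat} we take its flat-space limit and test it. Section \ref{sec_cpt} derives \eqref{NLO}, and section \ref{sec_hol} derives the holographic bound. We comment on what remains open in section \ref{sec_disc}.

\section{Sum rule on the hemisphere}
\label{sec_sphere}

In this section we express $\delta s$ through one- and two-point functions of $\Theta$.

Consider a flow with mass scale $M$, in which both ambient and boundary couplings may run. Let $W$ be the quantity \eqref{logg} for the flowing theory minus the same quantity for the UV fixed point, evaluated on the same metric. It is a diffeomorphism-invariant functional of $M^2g_{\mu\nu}$. On the round hemisphere we write it as $W(R)$, and we set $D=R\,\partial_R$. We make the two standard assumptions of anomaly matching \cite{KS,JO}.
\begin{itemize}
\item[(i)] The flow starts at the UV fixed point, so that $W$ and $DW$ vanish as $R\to0$.
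\item[(ii)] At distances much larger than $1/M$, the theory is the IR BCFT, which may be gapped, plus local geometric terms and irrelevant interactions. Couplings of IR operators to curvature count as interactions. They are tuned to zero unless they are irrelevant.
\end{itemize}
The ambient geometric terms cancel in \eqref{logg}. The boundary terms contain an even number of derivatives, because the equator is totally geodesic. Hence, as $R\to\infty$,
\begin{align} \label{largeR}
 W(R)=\sum_{0\le k<p/2}c_k\,(MR)^{p-2k}+o(1)+
 \begin{cases}(-1)^{(p-1)/2}\,\delta s\,, & p\text{ odd},\\[2pt]
 (-1)^{p/2+1}\frac{2}{\pi}\,\delta s\,\log(MR)+\text{const}\,, & p\text{ even}.\end{cases}
\end{align}

Label points by unit vectors $X=(X_\parallel,X_\perp)$, with $X_\parallel\in\mathbb{R}^{p+1}$ and the boundary at $X_\perp=0$. Multiply the metric by $e^{2\tau}$, where $\tau$ is smooth and even in $X_\perp$, and expand:
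\begin{align} \label{expand}
 W[\tau]=W+\int\tau\,\langle\Theta\rangle_\sub+\frac12\iint\tau\,\tau'\,\langle\Theta\Theta'\rangle_\sub+\cdots\,.
\end{align}
This defines the two kernels as distributions, including contact terms and terms localized on the boundary. For a single relevant ambient coupling, $\Theta=-(d-\Delta)\lambda_0\CO$. At separated points,
\begin{align} \label{subdef}
\begin{aligned}
 \langle\Theta\rangle_\sub&=\langle\Theta(X)\rangle-\langle\Theta\rangle_0\,,\\
 \langle\Theta\Theta'\rangle_\sub&=\langle\Theta(X)\Theta(X')\rangle-\langle\Theta(X)\Theta(X')\rangle_0-\langle\Theta(X)\Theta(\bar X')\rangle_0\,.
\end{aligned}
\end{align}
All correlators are connected, the subscript $0$ refers to the theory without a boundary, and $\bar X'$ is the mirror image of $X'$.

The argument also applies to a $p$-dimensional defect that preserves transverse rotations. In that case $X_\perp\in\mathbb{R}^{d-p}$, the full sphere free energy is subtracted in \eqref{logg}, and the image term is absent.

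A constant $\tau$ rescales $R$, so
\begin{align} \label{dil}
 DW=\int\langle\Theta\rangle_\sub\,,\qquad D^2W=\iint\langle\Theta\Theta'\rangle_\sub\,.
\end{align}
Next take a unit vector $n\in\mathbb{R}^{p+1}$. The conformal transformation of the sphere along $n$, with parameter $t$, preserves the boundary. Its Weyl factor is
\begin{align}
 \tau_t=-\log(\cosh t+n\cdot X\sinh t)=-t\,n\cdot X-\frac{t^2}{2}\left(1-(n\cdot X)^2\right)+O(t^3)\,.
\end{align}
The rescaled metric is isometric to the original one, so $W[\tau_t]=W$ at every point of the flow. At order $t^2$ this says
\begin{align}
 \iint(n\cdot X)(n\cdot X')\,\langle\Theta\Theta'\rangle_\sub=\int\left(1-(n\cdot X)^2\right)\langle\Theta\rangle_\sub\,.
\end{align}
We sum over an orthonormal basis of $p+1$ vectors $n$ and use $X_\parallel^2=1-X_\perp^2$, obtaining
\begin{align}
 \iint X_\parallel\cdot X'_\parallel\,\langle\Theta\Theta'\rangle_\sub=\int(p+X_\perp^2)\,\langle\Theta\rangle_\sub\,.
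\end{align}
Together with \eqref{dil}, this gives
\begin{align} \label{master}
 D(D-p)W=\CJ(R)\equiv\int X_\perp^2\,\langle\Theta\rangle_\sub+\iint\left(1-X_\parallel\cdot X'_\parallel\right)\langle\Theta\Theta'\rangle_\sub\,.
\end{align}

For odd $p$, assumption (i) implies $\int_0^R\CJ\,\dd R'/R'=(D-p)W(R)$, into which we insert \eqref{largeR}. For even $p$, we insert \eqref{largeR} directly into \eqref{master}. The result is
\begin{align} \label{exact}
 \delta s=\frac1p\times\begin{cases}
 \displaystyle(-1)^{(p+1)/2}\ \mathrm{f.p.}\!\int_0^\infty\frac{\dd R}{R}\,\CJ(R)\,, & p\text{ odd},\\[10pt]
 \displaystyle(-1)^{p/2}\,\frac{\pi}{2}\ \mathrm{f.p.}\lim_{R\to\infty}\CJ(R)\,, & p\text{ even}.
 \end{cases}
\end{align}
Here f.p.\ means that the positive powers $R^{p-2},R^{p-4},\dots$ are dropped. There are none for $p=1$ and $p=2$.

For a flow localized on the boundary, the first term of $\CJ$ vanishes. If also $p=1$, the second term is positive and we recover the $g$-theorem in the form of \cite{CKR}. An ambient flow changes this in two ways. It adds a term linear in $\Theta$, and it makes the quadratic term a difference of correlators.

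\section{Flat-space sum rule for the $b$-anomaly}
\label{sec_flat}

We now set $p=2$ and derive \eqref{bsum}. In this case \eqref{exact} reads
\begin{align} \label{bJ}
 b_\UV-b_\IR=\frac32\,\CJ(\infty)\,.
\end{align}
In flat coordinates $(x,w)$ near a point of the equator, the weights in \eqref{master} are
\begin{align}
 X_\perp^2=\frac{w^2}{R^2}+O(R^{-4})\,,\qquad
 1-X_\parallel\cdot X'_\parallel=\frac{(x-x')^2+w^2+w'^2}{2R^2}+O(R^{-4})\,.
\end{align}
The integral over the common position on the equator gives $4\pi R^2$, which cancels the factor $R^{-2}$.

To take the limit under the integrals, we must control large configurations. Consider those whose size $\max(|x-x'|,|w|,|w'|)$ lies between $r$ and $2r$, with $1/M\ll r\lesssim R$. Assumption (ii) applies to them. The geometric and anomaly terms do not contribute, since the ambient ones cancel in the subtraction and the boundary ones are supported at zero size. The IR fixed point has $\Theta=0$. Every remaining term contains an irrelevant coupling. As the contribution to $\CJ$ is dimensionless, it is $O((Mr)^{-\eta})$ for some $\eta>0$. The sum over dyadic values of $r$ therefore converges uniformly in $R$, and
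\begin{align} \label{Jinf}
 \CJ(\infty)=4\pi\int_ww^2\langle\Theta\rangle_\sub+2\pi\int_w\int_{w'}\int\!\dd^2x\,\left(x^2+w^2+w'^2\right)\langle\Theta\Theta'\rangle_\sub\,,
\end{align}
with flat-space correlators.

In flat space a constant $\tau$ rescales $M$. Hence
\begin{align}
 \int_w\int_{w'}\int\!\dd^2x\;w^2\,\langle\Theta\Theta'\rangle_\sub=M\partial_M\int_ww^2\,\langle\Theta\rangle_\sub=0\,,
\end{align}
because the last integral is dimensionless when $p=2$. The $w'^2$ term vanishes in the same way. Equations \eqref{bJ} and \eqref{Jinf} then give \eqref{bsum}. The factor $x^2$ removes contact terms without derivatives. If renormalization requires contact terms with derivatives, they must be kept.

The coefficients can be checked with Jensen's Weyl factor $\tau=\omega(x)-w^2(\partial\omega)^2/4$, on which all non-topological two-derivative counterterms on the defect vanish \cite{Jensen}. Anomaly matching fixes the coefficient of $\int\dd^2x\,(\partial\omega)^2$ in $W$ to be $(b_\IR-b_\UV)/24\pi$. By \eqref{expand}, the same coefficient is $-1/4$ times the first integral in \eqref{bsum} minus $1/8$ times the second. This agrees with \eqref{bsum}.

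We test the sum rule in $d=3$, on flows to which \eqref{LO} does not apply. The first is the mass flow of a free scalar, with $\Theta=-m^2\varphi^2$. The propagator is $G(r)\pm G(\bar r)$ for Neumann and Dirichlet conditions respectively, where $G(r)=e^{-mr}/4\pi r$ and $\bar r$ is the distance to the image point. Thus
\begin{align}
 \langle\Theta\rangle_\sub=\mp\frac{m^2e^{-2mw}}{8\pi w}\,,\qquad
 \langle\Theta\Theta'\rangle_\sub=\pm4m^4\,G(r)\,G(\bar r)\,.
\end{align}
The first term of \eqref{bsum} equals $\mp3/16$. For the second, the Fourier transform of $G$ along the boundary is $e^{-E|w|}/2E$, with $E^2=q^2+m^2$. The transverse integrals give $1/[4E_1E_2^2(E_1+E_2)]$, whose symmetric part is $1/(8E_1^2E_2^2)$. Therefore
\begin{align}
 \int_0^\infty\!\dd w\int_0^\infty\!\dd w'\,G(r)\,G(\bar r)=\frac18\left(\frac{K_0(m|x|)}{2\pi}\right)^2,
\end{align}
where $K_0$ is the Bessel function. Since $\int_0^\infty u^3K_0(u)^2\,\dd u=1/3$, the second term equals $\pm1/4$. The total is
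\begin{align}
 b_\UV-b_\IR=\mp\frac{3}{16}\pm\frac14=\pm\frac1{16}\,.
\end{align}
The IR theory is trivial, and $b_\UV=\pm1/16$ are the known anomalies \cite{JO,FS}.

The second test has a gapless end point. Take a two-component Dirac fermion with $\Theta=-m\bar\psi\psi$ and boundary condition $P_-\psi=0$, where $P_\pm=(1\pm\gamma_w)/2$. It has $b_\UV=0$ \cite{FS}. For $m>0$ a chiral edge mode survives and $b_\IR=(c_L+c_R)/2=1/2$, while for $m<0$ we have $b_\IR=0$. The propagator at parallel momentum $q$ is
\begin{align}
\begin{aligned}
 2E\,S&=\left[m-i\slashed q+\gamma_wE\sgn(w-w')\right]e^{-E|w-w'|}\\
 &\quad+\left[-(E+m)+i\slashed q\left(P_+-\frac{E+m}{E-m}P_-\right)\right]e^{-E(w+w')}\,.
\end{aligned}
\end{align}
Using $\langle\Theta\rangle=m\operatorname{tr}S$, the first term of \eqref{bsum} is
\begin{align}
 -\frac{3m}{4}\int_{|m|}^\infty\!\dd E\,\frac{E+m}{E^3}=-\frac38-\frac34\sgn m\,.
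\end{align}
The two-point function is $-m^2\operatorname{tr}(SS)$. After the subtraction and the transverse integrals, its Fourier transform at momentum $k$ is
\begin{align}
 -m^2\int\!\frac{\dd^2q}{(2\pi)^2}\left[\frac{E'+m+(E+m)\xi}{E'(E+E')^2}-\frac{m(E+m)(1+\xi)}{E^2E'(E+E')}\right],
\end{align}
with $E'^2=(q+k)^2+m^2$ and $\xi=q\cdot(q+k)/q^2$. The angular average of the $k^2$ term in the bracket is $k^2(z-12z^2+5z^3+20z^4)/16E^4$, where $z=m/E$. The second term of \eqref{bsum} is then
\begin{align}
 \frac{3m^2}{8}\int_{|m|}^\infty\frac{\dd E}{E^3}\left(z-12z^2+5z^3+20z^4\right)=\frac18+\frac12\sgn m\,.
\end{align}
The sum gives $b_\IR-b_\UV=(1+\sgn m)/4$, as required.

\section{Conformal perturbation theory}
\label{sec_cpt}

In this section we derive \eqref{NLO}. As in \cite{GMS,Sato}, we take $B$ of order one and assume that $\CO$ is the only nearly marginal interaction generated, in the ambient theory or on the boundary. Other relevant couplings are tuned to zero, and we use analytic regularization. Renormalized quantities at the scale $\mu=1$ are then power series in the renormalized coupling, with coefficients that stay bounded as $\varepsilon\to0$.

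Following Zamolodchikov \cite{Zam87}, we choose the coupling $\lambda$ so that the conjugate operator $\CO_\lambda$ has unit two-point function at unit distance, in flat space without a boundary. In terms of the bare coupling, the two-point function of $\CO$ at unit distance is $1-BI\lambda_0+O(\lambda_0^2)$, where
\begin{align}
 I=\int\!\frac{\dd^dy}{|y|^\Delta|y-e|^\Delta}
 =\pi^{d/2}\,\frac{\Gamma(\varepsilon/2)^2\,\Gamma(d/2-\varepsilon)}{\Gamma(\varepsilon)\,\Gamma((d-\varepsilon)/2)^2}
 =\frac{2\Omega}{\varepsilon}\left(1+O(\varepsilon^2)\right).
\end{align}
Here $e$ is a unit vector and $\Omega=\mathrm{Vol}(\mathbb{S}^{d-1})$. Note that there is no relative correction of order $\varepsilon$. It follows that $\lambda=\lambda_0-BI\lambda_0^2/4+\cdots$, and the beta function is
\begin{align}
 \beta=-\varepsilon\lambda_0\frac{\dd\lambda}{\dd\lambda_0}=-\varepsilon\lambda+\beta_2\lambda^2+\beta_3\lambda^3+O(\lambda^4)\,,\qquad
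 \beta_2=\frac{\Omega B}{2}\left(1+O(\varepsilon^2)\right).
\end{align}
The IR fixed point obeys $\beta(\lambda_*)=0$ and $\beta'(\lambda_*)=\varepsilon_\IR$, that is,
\begin{align}
 \varepsilon=\beta_2\lambda_*+\beta_3\lambda_*^2+O(\varepsilon^3)\,,\qquad
 \varepsilon+\varepsilon_\IR=2\beta_2\lambda_*+3\beta_3\lambda_*^2+O(\varepsilon^3)\,.
\end{align}
Eliminating $\beta_3$, we find
\begin{align} \label{lstar}
 \lambda_*=\frac{2\,(2\varepsilon-\varepsilon_\IR)}{\Omega B}+O(\varepsilon^3)\,.
\end{align}

Next we need a function that interpolates between $s_\UV$ and $s_\IR$. Let $f_H(\lambda)$ and $f_S(\lambda)$ be the free energy densities on $\mathbb{H}^d$ and $\mathbb{S}^d$ of unit radius, and define
\begin{align} \label{sH}
 s(\lambda)=\kappa_d\left[f_H(\lambda)-\cos\left(\frac{\pi d}{2}\right)f_S(\lambda)\right],\qquad
 \kappa_d=\frac{\pi^{(d+1)/2}}{\Gamma((d+1)/2)}\,.
\end{align}
At a fixed point this is the universal part of \eqref{logg}. Indeed, the hemisphere is Weyl equivalent to $\mathbb{H}^d$, the regularized volume of $\mathbb{H}^d$ is $\kappa_d/\cos(\pi d/2)$, and $\mathrm{Vol}(\mathbb{S}^d)=2\kappa_d$; see for example \cite{GK}. For even $d$, a counterterm of order $d/2$ in the curvature cancels in \eqref{sH}. Thus $s(\lambda)$ is a power series with bounded coefficients.

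On each space, $\partial_\lambda f=\langle\CO_\lambda\rangle$. At either fixed point, $\CO_\lambda$ is a unit-normalized primary, up to a curvature term that cancels in the same way. Its expectation value is the one-point coefficient on $\mathbb{H}^d$ and zero on $\mathbb{S}^d$. Therefore
\begin{align}
 s'(0)=\kappa_dA\,,\qquad s'(\lambda_*)=\kappa_dA_\IR\,,
\end{align}
where the sign of the IR operator is fixed by continuity. These relations are the analogues of the formula for marginal couplings in \cite{HS,Bianchi}. Since we know the slope at both ends, the trapezoidal rule gives
\begin{align}
 \delta s=\int_0^{\lambda_*}s'(\lambda)\,\dd\lambda=\kappa_d\,\lambda_*\,\frac{A+A_\IR}{2}+O(\lambda_*^3)\,.
\end{align}
Inserting \eqref{lstar} and $2\kappa_d/\Omega=K_d$ yields \eqref{NLO}. Only the first-order shift of the one-point coefficient is needed to obtain $\delta s$ at second order. When $A=0$, a case left open in \cite{GMS}, we get $\delta s=K_d\,\varepsilon A_\IR/2B+O(\varepsilon^3)$.

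As a check, consider the flow from the $m$-th to the $(m-1)$-th unitary minimal model, with the Cardy boundary condition $(1,1)$. The data are \cite{Zam87,GMS}
\begin{gather}
 \varepsilon=\frac4{m+1}\,,\qquad\varepsilon_\IR=\frac4{m-1}\,,\qquad B=\frac4{\sqrt3}\left(1-\frac3m\right)+O(m^{-2})\,,\\
 A=\frac{\sqrt3}{4}\,2^{\varepsilon}+O(m^{-2})\,,\qquad A_\IR=\frac{\sqrt3}{4}\,2^{-\varepsilon_\IR}+O(m^{-2})\,.
\end{gather}
Equation \eqref{NLO} predicts $\delta\log g=3/(2m)+O(m^{-3})$. The exact value $g^4=\frac{8}{m(m+1)}\sin^2\frac\pi m\,\sin^2\frac{\pi}{m+1}$ gives
\begin{align}
 \delta\log g=\frac34\log\frac{m+1}{m-1}+O(m^{-3})=\frac{3}{2m}+O(m^{-3})\,,
\end{align}
in agreement. The first-order expression $2A\varepsilon/B$ exceeds this by $(3+6\log2)/m^2$ at leading order.

\section{Slow ambient RG flow in the AdS/BCFT model}
\label{sec_hol}

We now ask how large $\delta s$ can be in the AdS/BCFT model. We set the AdS radius to one and take
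\begin{align}
 I=-\frac1{16\pi\GN}\int\!\sqrt G\left(\mathcal R+d(d-1)-|\partial\phi|^2-2\varepsilon\,v(\phi)\right)
 -\frac1{8\pi\GN}\int_\CQ\!\sqrt{\hat G}\,\left(\mathcal K-U(\phi)\right),
\end{align}
with the usual terms at the AdS boundary. The scalars $\phi$ take values in a Riemannian manifold, and $U$ is an arbitrary smooth potential on the brane $\CQ$.

By a slow flow we mean the limit $\varepsilon\to0$ at fixed $v$ and $U$. The ambient flow follows a gradient line of $v$ between two critical points, at a rate $O(\varepsilon)$ per decade of scale. The length $\ell$ of this line stays finite, while the change of the AdS radius vanishes. As in \cite{GMS,Sato}, we assume that no separate boundary flow is induced. More precisely, we assume that the system passes through a piecewise smooth family of conformal solutions of the $\varepsilon=0$ theory, whose asymptotic value $\phi_\infty$ moves along the gradient line. The results below are exact statements about any such family. They therefore also cover exactly marginal deformations.

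The conformal solutions have the form $\dd s^2=\dd\rho^2+a(\rho)^2\dd s^2_{\mathbb{H}^d}$ and $\phi=\phi(\rho)$, with $\rho\ge\rho_b$. They are Janus geometries \cite{BGH,FNSS} cut off by a brane, as considered in \cite{ST,Izumi}. We write $h=a'/a$ and impose a cutoff at $a=a_c$. Up to counterterms depending only on $a_c$, the action per unit volume of $\mathbb{H}^d$ is
\begin{align} \label{red}
 8\pi\GN f_H=-\frac12\int_{\rho_b}^{\rho_c}\!\dd\rho\;a^d\left[d(d-1)\left(h^2-a^{-2}+1\right)-|\phi'|^2\right]+a_b^d\,U(\phi_b)\,.
\end{align}
The scalar equation says that $P=a^d\phi'$ is covariantly constant. With $\gamma=|P|$, the Einstein equations are
\begin{align} \label{eom}
 a'^2=Q_\gamma(a)\equiv a^2-1+\frac{\gamma^2\,a^{2-2d}}{d(d-1)}\,,\qquad (a^dh)'=d\,a^d-(d-1)\,a^{d-2}\,,
\end{align}
and the conditions at the brane are
\begin{align} \label{bc}
 (d-1)\,h=-U\,,\qquad \phi'=\nabla U\,.
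\end{align}
In particular, a constant scalar is an exact solution only where $\nabla U=0$.

We first evaluate the entropy. By \eqref{eom}, the integrand of \eqref{red} equals $2(d-1)[(a^dh)'-a^{d-2}]$. The contribution of the total derivative at $\rho_b$ cancels the brane term, by \eqref{bc}. Its contribution at the cutoff depends on $\gamma$ only at order $a_c^{-d}$. Subtracting the tensionless solution with a constant scalar, which has $s=0$, we obtain from \eqref{sH}
\begin{align} \label{Sigma}
 s=\frac{(d-1)\,\kappa_d}{8\pi\GN}\,\Sigma\,,\qquad
 \Sigma=\lim_{a_c\to\infty}\left[\int_{\rho_b}^{\rho_c}a^{d-2}\,\dd\rho-\int_1^{a_c}\frac{a^{d-2}\,\dd a}{\sqrt{a^2-1}}\right].
\end{align}
At fixed $a_c$, the action \eqref{red} is stationary under all variations except that of $\phi$ at the cutoff. Along any family of solutions we therefore have
\begin{align} \label{first}
 (d-1)\,\dd\Sigma=P\cdot\dd\phi_\infty\,.
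\end{align}
At linear order in $\nabla U$, one has $P=\cosh^d\!\rho_b\,\nabla U$. For a short flow, \eqref{first} then reproduces the holographic result of \cite{Sato}.

The key step is that $\gamma$ is bounded in terms of $\Sigma$. The minimum of $Q_\gamma$ lies at $a^{2d}=\gamma^2/d$, and it is positive exactly when
\begin{align}
 \gamma>\gamma_c\,,\qquad\gamma_c^2=d\left(\frac{d-1}{d}\right)^d.
\end{align}
In this range $a$ decreases monotonically as we move inwards, and reaches a singularity at $a=0$. The brane must be met before the singularity, so
\begin{align} \label{Smax}
 \Sigma<\Sigma_{\max}(\gamma)\equiv\lim_{a_c\to\infty}\left[\int_0^{a_c}\frac{a^{d-2}\,\dd a}{\sqrt{Q_\gamma(a)}}-\int_1^{a_c}\frac{a^{d-2}\,\dd a}{\sqrt{a^2-1}}\right].
\end{align}
The function $\Sigma_{\max}$ is finite and strictly decreasing on $(\gamma_c,\infty)$. It tends to $+\infty$ as $\gamma\to\gamma_c$, where $Q_\gamma$ develops a double zero. It tends to $-\infty$ as $\gamma\to\infty$, because the first integrand then vanishes on every bounded interval and is smaller than the second for $a>1$. Hence it has a decreasing inverse $\gamma_{\max}:\mathbb{R}\to(\gamma_c,\infty)$, and every solution obeys
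\begin{align} \label{gmax}
 \gamma<\gamma_{\max}(\Sigma)\,.
\end{align}
For $\gamma>\gamma_c$ this is \eqref{Smax}, and for $\gamma\le\gamma_c$ it is automatic.

Now define the increasing function
\begin{align}
 \Phi(\Sigma)=(d-1)\int_0^\Sigma\frac{\dd\Sigma'}{\gamma_{\max}(\Sigma')}\,,
\end{align}
which depends only on $d$. Equations \eqref{first} and \eqref{gmax} give $|\dd\Phi|<|\dd\phi_\infty|$ wherever $\phi_\infty$ moves. Integrating along the flow, we find
\begin{align} \label{bound}
 \left|\Phi(\Sigma_\IR)-\Phi(\Sigma_\UV)\right|<\ell\,.
\end{align}
Since $\Phi$ is convex, a simpler consequence is $\delta s<\kappa_d\,\gamma_{\max}(\Sigma_\UV)\,\ell/(8\pi\GN)$. Thus, for a given ambient flow and a given UV entropy, no choice of brane potential makes the gain arbitrarily large.

The same inequality provides a monotonic function. Let $\ell_{\rm rem}$ be the length of the ambient trajectory that remains before the IR fixed point. Then
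\begin{align} \label{mono}
 \mathcal{M}=\Phi(\Sigma)+\ell_{\rm rem}
\end{align}
strictly decreases along every slow ambient flow. At fixed ambient couplings it is a strictly increasing function of $s$. It therefore also decreases along any boundary flow that lowers $s$.

To see that \eqref{bound} is sharp, take one scalar and
\begin{align}
 U(\phi)=(d-1)\,u\sinh(\alpha\phi)\,,\qquad\alpha=\sqrt{d/(d-1)}\,,\qquad u>0\,.
\end{align}
For $\phi_b<0$, equations \eqref{eom} and \eqref{bc} give $h>0$ at the brane and
\begin{align}
 a_b=(1+u^2)^{-1/2}\,,\qquad P=\gamma=\sqrt{d(d-1)}\;u\,a_b^d\cosh(\alpha\phi_b)\,.
\end{align}
For large $u$, every $\gamma>\gamma_c$ occurs as $\phi_b$ varies. On this family, $\Sigma$ is given by the expression in \eqref{Smax} with the lower limit $0$ replaced by $a_b$. It is strictly decreasing in $\gamma$, so $\phi_\infty$ is monotonic by \eqref{first}. As $u\to\infty$, it converges to $\Sigma_{\max}(\gamma)$ uniformly on compact sets. The length $(d-1)\int\dd\Sigma/\gamma$ needed to connect any two values of $\Sigma$ therefore tends to the difference of their values of $\Phi$. This establishes sharpness among classical solutions. We have not examined their stability, which is not needed for the bound itself.

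For $d=2$, the substitution $y=a^2$ makes \eqref{Smax} elementary:
\begin{align}
 \Sigma_{\max}=-\frac12\log\left(\sqrt2\,\gamma-1\right),\qquad
 \gamma_{\max}=\frac{1+e^{-2\Sigma}}{\sqrt2}\,,\qquad
 \Phi=\frac1{\sqrt2}\log\frac{1+e^{2\Sigma}}{2}\,.
\end{align}
With $c=3/(2\GN)$, equation \eqref{Sigma} gives $e^{2\Sigma}=g^{12/c}$, and \eqref{bound} becomes \eqref{bound2}. The coupling of the unit-normalized operator is $\lambda=\sqrt{c/6}\,\phi_\infty/\pi$. Comparing \eqref{first} with $\dd s=2\pi A\,\dd\lambda$ gives $|A|=\gamma\sqrt{c/24}$, so \eqref{gmax} reads\footnote{Reference \cite{ST} quotes a one-point coefficient that diverges as $\gamma\to\gamma_c$. In terms of the Fefferman--Graham coordinate $z\simeq w/a$, the scalar behaves as $\phi_\infty-Pz^d/(d\,w^d)$, so in our normalization the coefficient is finite there. The bound \eqref{bound} does not rely on this identification.}
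\begin{align} \label{Abound}
 |A|<\sqrt{\frac{c}{48}}\left(1+g^{-12/c}\right).
\end{align}

\section{Discussion}
\label{sec_disc}

We have replaced the first-order result \eqref{LO} by the exact formula \eqref{exact}, and computed the next order in closed form. The sum rule \eqref{bsum} answers the question in \cite{Sato} of how the $b$-anomaly of a defect changes under an ambient flow.

The sum rule also shows where \eqref{LO} comes from. For a slightly relevant flow in $d=3$, one has $\langle\Theta\rangle_\sub\simeq\beta A/w^3$, with $\beta=-w\,\dd\lambda/\dd w$ evaluated at the scale $w$. The one-point term then gives $b_\IR-b_\UV=6\pi A\lambda_*=3A\varepsilon/B$, which is \eqref{LO}. The two-point term is of order $\beta^2\sim\varepsilon^4$ over $O(1/\varepsilon)$ decades, and contributes only at order $\varepsilon^3$. Far from marginality both terms matter. For the Dirichlet scalar, it is the subtracted two-point term that makes $b$ increase.

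The function \eqref{mono} gives a partial answer to the question of monotonicity raised in \cite{Sato,SSS24}. It applies to slow flows in Einstein-scalar gravity. The bound behind it is not a property of all BCFTs: a compact boson with a Neumann boundary has $c=1$, $|A|=1/4$ and arbitrarily large $g$, and so violates \eqref{Abound}.

Two problems remain open. One is to extend \eqref{bound} to holographic flows of finite speed, where the bulk fields depend on two coordinates. The other is to decide whether, in a general unitary theory, the gain of boundary entropy is bounded in terms of the ambient flow and the UV entropy alone.

\begin{thebibliography}{99}
\bibitem{Zam86} A.~B.~Zamolodchikov, \emph{Irreversibility of the flux of the renormalization group in a 2D field theory}, JETP Lett. 43 (1986) 730.
\bibitem{CH} H.~Casini and M.~Huerta, \emph{On the RG running of the entanglement entropy of a circle}, arXiv:1202.5650.
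\bibitem{KS} Z.~Komargodski and A.~Schwimmer, \emph{On renormalization group flows in four dimensions}, arXiv:1107.3987.
\bibitem{AL} I.~Affleck and A.~W.~W.~Ludwig, \emph{Universal noninteger ``ground-state degeneracy'' in critical quantum systems}, Phys. Rev. Lett. 67 (1991) 161.
\bibitem{FK} D.~Friedan and A.~Konechny, \emph{Boundary entropy of one-dimensional quantum systems at low temperature}, hep-th/0312197.
\bibitem{CKR} G.~Cuomo, Z.~Komargodski and A.~Raviv-Moshe, \emph{Renormalization group flows on line defects}, arXiv:2108.01117.
\bibitem{JO} K.~Jensen and A.~O'Bannon, \emph{Constraint on defect and boundary renormalization group flows}, arXiv:1509.02160.
\bibitem{CST} H.~Casini, I.~Salazar Landea and G.~Torroba, \emph{Irreversibility, QNEC, and defects}, arXiv:2303.16935.
\bibitem{GMS} D.~Green, M.~Mulligan and D.~Starr, \emph{Boundary entropy can increase under bulk RG flow}, arXiv:0710.4348.
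\bibitem{Sato} Y.~Sato, \emph{Boundary entropy under ambient RG flow in the AdS/BCFT model}, arXiv:2004.04929.
\bibitem{Tak} T.~Takayanagi, \emph{Holographic dual of BCFT}, arXiv:1105.5165.
\bibitem{FTT} M.~Fujita, T.~Takayanagi and E.~Tonni, \emph{Aspects of AdS/BCFT}, arXiv:1108.5152.
\bibitem{HS} C.~P.~Herzog and I.~Shamir, \emph{How $a$-type anomalies can depend on marginal couplings}, arXiv:1907.04952.
\bibitem{Bianchi} L.~Bianchi, \emph{Marginal deformations and defect anomalies}, arXiv:1907.06193.
\bibitem{FGS} S.~Fredenhagen, M.~R.~Gaberdiel and C.~Schmidt-Colinet, \emph{Bulk flows in Virasoro minimal models with boundaries}, arXiv:0907.2560.
\bibitem{DRT} P.~Dorey, C.~Rim and R.~Tateo, \emph{Exact $g$-function flow between conformal field theories}, arXiv:0911.4969.
\bibitem{SSS24} T.~Shachar, R.~Sinha and M.~Smolkin, \emph{The defect $b$-theorem under bulk RG flows}, arXiv:2404.18403.
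\bibitem{SSS22} T.~Shachar, R.~Sinha and M.~Smolkin, \emph{RG flows on two-dimensional spherical defects}, arXiv:2212.08081.
\bibitem{BPS} L.~Benfatto, W.~H.~Pannell and A.~Stergiou, \emph{The gradient structure of perturbative RG flows}, arXiv:2611.28205.
\bibitem{Ree} M.~Reehorst, \emph{Gradient formula from the sphere for perturbative RG flows near critical dimensions}, arXiv:2611.31050.
\bibitem{Planar} \emph{Gradient formula for planar defects of any dimension}, arXiv:2612.23127.
\bibitem{Jensen} K.~Jensen, \emph{A positive metric for two-dimensional boundaries and defects}, arXiv:2612.00938.
\bibitem{DSW} O.~Diatlyk, Z.~Sun and Y.~Wang, \emph{Defect anomalies at a distance}, arXiv:2611.08476.
\bibitem{FS} D.~V.~Fursaev and S.~N.~Solodukhin, \emph{Anomalies, entropy and boundaries}, arXiv:1601.06418.
\bibitem{Zam87} A.~B.~Zamolodchikov, \emph{Renormalization group and perturbation theory about fixed points in two-dimensional field theory}, Sov. J. Nucl. Phys. 46 (1987) 1090.
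\bibitem{GK} S.~Giombi and H.~Khanchandani, \emph{CFT in AdS and boundary RG flows}, arXiv:2007.04955.
\bibitem{BGH} D.~Bak, M.~Gutperle and S.~Hirano, \emph{A dilatonic deformation of AdS$_5$ and its field theory dual}, hep-th/0304129.
\bibitem{FNSS} D.~Z.~Freedman, C.~N\'u\~nez, M.~Schnabl and K.~Skenderis, \emph{Fake supergravity and domain wall stability}, hep-th/0312055.
\bibitem{ST} K.~Suzuki and T.~Takayanagi, \emph{BCFT and islands in two dimensions}, arXiv:2202.08462.
\bibitem{Izumi} K.~Izumi, T.~Shiromizu, K.~Suzuki, T.~Takayanagi and N.~Tanahashi, \emph{Brane dynamics of holographic BCFTs}, arXiv:2205.15500.
\end{thebibliography}

\end{document}
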